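\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,natbib,mdframed}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Len}{\mathrm{Len}}

\title{Empirical Bayes pivots with frequentist coverage:\\ moderated t-intervals, false coverage rate control\\ and a Stein effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variance moderation, as in the limma software, shares information among thousands of units that each have a few replicates. Group invariance gives it a finite-sample justification for tests of point nulls, but that argument does not yield confidence intervals. We construct moderated intervals, centered at the sample means, that (i) have simultaneous coverage, or control the false coverage rate, in finite samples for all fixed normal means and variances, and (ii) asymptotically match the intervals of an oracle who knows the variance distribution, for every such distribution and at every level down to the Bonferroni level. The key fact is that $n$ sample variances determine the oracle's p-values with vanishing relative error down to $1/n$. We also give a closed-form simultaneous interval that, for equal variances and $K$ replicates, has length of order $\sqrt{\log n}$, against $n^{1/(K-1)}$ for Bonferroni t-intervals. Finally, we show that moderation can improve both the average coverage and the average length of Student's intervals, at every parameter value, if and only if there are at least four units.
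\end{abstract}

\section{Introduction}

We study confidence intervals for many means whose variances are unknown and poorly estimated. Each unit $i\in[n]:=\{1,\dots,n\}$ contributes $K\ge3$ replicates,
\begin{equation}
Z_{ij}\overset{\mathrm{ind}}{\sim}\mathrm N(\mu_i,\sigma_i^2),\qquad j=1,\dots,K.
\label{eq:model}
\end{equation}
Let $\hat\mu_i$ and $\hat\sigma_i^2$ be the sample mean and variance, and put $\nu:=K-1$. The error $\varepsilon_i:=\sqrt K(\hat\mu_i-\mu_i)\sim\mathrm N(0,\sigma_i^2)$ is independent of $Y_i:=\nu\hat\sigma_i^2\sim\sigma_i^2\chi^2_\nu$.

For small $K$, Student's intervals become very long once they are adjusted for multiplicity. The usual remedy in genomics is to moderate the variances under the working model
\begin{equation}
\sigma_i\overset{\mathrm{iid}}{\sim}G,
\label{eq:working}
\end{equation}
where limma \citep{smyth} takes $\sigma_i^2\sim\nu_0s_0^2/\chi^2_{\nu_0}$. How much of the resulting gain survives if we insist on guarantees for fixed parameters?

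\citet{IR} answer this for tests of $\mu_i=0$. They control the false discovery rate (FDR) in finite samples, and attain oracle power under limma's prior with sparse signals. Their calibration conditions on the group orbits of the errors of the null units, which are observed because the null means are known. For coverage every unit counts, and the orbit of its errors depends on its unknown mean.

We calibrate with the sample variances instead, and prove the following.
\begin{enumerate}
\item[(i)] Under \eqref{eq:model} alone, moderated intervals can have simultaneous coverage, or control the false coverage rate (FCR), at level $\alpha$ for every $n$ (Theorem~\ref{theo:valid}). FCR control implies control of the FDR, including sign errors and interval nulls.
\item[(ii)] Asymptotically this costs nothing, whatever $G$ is. For all but a vanishing fraction of units, the same intervals match those of an oracle who knows $G$, at all levels between $\alpha/n$ and $\alpha$ (Theorem~\ref{theo:accuracy}). The procedure also makes the oracle's discoveries (Theorem~\ref{theo:power}).
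\item[(iii)] Moderation can beat Student's intervals with neither a prior nor asymptotics. A rule that changes only their widths can improve average coverage and average length at every parameter value if and only if $n\ge4$ (Theorem~\ref{theo:stein}).
\end{enumerate}

A formula shows the size of the gain. By Proposition~\ref{prop:closed}, the intervals
\begin{equation}
\hat\mu_i\pm\frac1{\sqrt K}\Big(t_{\nu,1-\alpha/2}^2\,\hat\sigma_i^2+\nu\max_{j\ne i}\hat\sigma_j^2\Big)^{1/2}
\label{eq:closed}
\end{equation}
cover all $n$ means with probability at least $1-\alpha$, for arbitrary variances. The t-quantile here is not adjusted for multiplicity. Take $K=3$, $n=20{,}000$, $\alpha=0.05$, all $\sigma_j=1$, and a unit with $\hat\sigma_i=1$. Its half-width is about $6.3$ standard errors. The Bonferroni t-interval needs $632$, and the Bonferroni interval with known variance needs $4.7$.

\section{Existing approaches}
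\label{sec:existing}

For $m>0$, write $\eta_m(b):=\PP[\chi^2_1>b\chi^2_m]$, with independent chi-square variables.

\paragraph{Student's intervals.} At noncoverage level $\gamma$, these are $\hat\mu_i\pm(c_\gamma Y_i/K)^{1/2}$, where $\eta_\nu(c_\gamma)=\gamma$. Taking $\gamma=\alpha/n$ gives simultaneous coverage. If intervals $\cC_i$ are reported for a selected set $S$, then
$$
\mathrm{FCR}:=\EE\left[\frac{\#\{i\in S:\mu_i\notin\cC_i\}}{1\vee|S|}\right].
$$
\citet{BY} control the FCR by selecting with the procedure of \citet{BH}, denoted BH, and taking $\gamma=\alpha|S|/n$.

\paragraph{Oracle moderated intervals.} Under \eqref{eq:working} with known $G$, let
$$
P_G(a,y):=\PP[\varepsilon_i^2>a\mid Y_i=y],\qquad
\cC_i^G(\gamma):=\{x:P_G(K(\hat\mu_i-x)^2,Y_i)>\gamma\}.
$$
This is the partially Bayes construction of \citet{cox}. The pivot $P_G(\varepsilon_i^2,Y_i)$ is uniform given $Y_i$. Under limma's prior, $P_G(a,y)=\eta_{\nu+\nu_0}(a/(\nu_0s_0^2+y))$ is the moderated t-test p-value. The intervals $\cC_i^G(\gamma)$ are our benchmark.

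\paragraph{Plug-in moderation.} \citet{IS} estimate $G$ by nonparametric maximum likelihood; see \citet{NLI} for limma-trend. They approximate $P_G$ at a nearly parametric rate, prove asymptotic FDR control, and note that the tests can be inverted. An additive error of order $n^{-1/2}$, however, does not resolve p-values of order $1/n$.

\paragraph{Other shrinkage intervals.} \citet{HQZ} shrink means and variances under a parametric prior. \citet{AKP}, \citet{KS} and \citet{xie} shrink means, treat the variances as known, and obtain coverage as $n\to\infty$. \citet{YH} keep exact coverage for each unit. Proposition~\ref{prop:limits}(ii) shows that, for rules that only moderate widths, this last requirement rules out gains like that of \eqref{eq:closed}.

\section{Calibration with the sample variances}

\subsection{Preliminaries on the oracle p-values}

Let $F_G$ be the law of $Y_i$ when $\sigma_i\sim G$. Its density is a constant, depending only on $\nu$, times $r^{\nu/2-1}\ell_G(r)$, where
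$$
\ell_G(r):=\int\sigma^{-\nu}e^{-r/(2\sigma^2)}\,dG(\sigma).
$$
The function $\ell_G$ is decreasing and log-convex on $(0,\infty)$. We use the formula of \citet{craig} for the normal tail,
\begin{equation}
2\bar\Phi(x)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{x^2}{2\sin^2t}\Big)\,dt,\qquad x\ge0.
\label{eq:craig}
\end{equation}

\begin{lemm}
\label{lemm:formula}
For $a,y>0$,
$$
P_G(a,y)=\frac1{\ell_G(y)}\int_0^\infty\ell_G(y+a+v)\,q_a(v)\,dv,\qquad q_a(v):=\frac{\sqrt a}{\pi(a+v)\sqrt v},
$$
and $q_a$ is a decreasing probability density.
\end{lemm}
\begin{proof}
Integrate \eqref{eq:craig}, with $x=\sqrt a/\sigma$, against the posterior $\sigma^{-\nu}e^{-y/(2\sigma^2)}dG(\sigma)/\ell_G(y)$. Then substitute $v=a\cot^2t$.
\end{proof}

\citet{IS} also derive a Tweedie-type formula for $P_G$. What matters in Lemma~\ref{lemm:formula} is that the kernel is positive and involves the density of $Y_i$ only beyond $a$. Multiplicative bounds on that density therefore carry over to small p-values.

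\subsection{Localized intervals and FCR control}

We allow the $\sigma_i$ to be fixed, or random and independent, and write $G_*$ for the average of their laws. For fixed variances $G_*$ is their empirical distribution, and under \eqref{eq:working} it is $G$. We will maximize $P_G$ over a confidence set for $G_*$. Maximizing a p-value in this way is due to \citet{BB}, and confidence sets for a prior through its marginal are the F-localizations of \citet{IW}. Our set must be accurate on cells that hold very few observations.

Fix $0<\beta<\alpha<1$. For each dyadic interval $I=[l2^j,(l+1)2^j)$, with integers $j$ and $l\ge0$, let
$$
L(I):=\log\{16(1+j^2)(1+l^2)/\beta\}.
$$
Let $N(I)$ count the $Y_1,\dots,Y_n$ in $I$, and let $N_{-i}(I)$ be the count without unit $i$. Define
$$
\cG_i^-:=\Big\{G:\big|\sqrt{N_{-i}(I)}-\sqrt{nF_G(I)}\big|\le\sqrt{L(I)}+1\ \text{ for all dyadic }I\Big\},
$$
and define $\cG_i^+$ in the same way with $+2$ in place of $+1$.

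\begin{lemm}
\label{lemm:band}
We have $\cG_i^-\subseteq\cG_j^+$ for all $i,j$. The event
$$
\cE:=\Big\{\big|\sqrt{N(I)}-\sqrt{nF_{G_*}(I)}\big|\le\sqrt{L(I)}\ \text{ for all dyadic }I\Big\}
$$
has probability at least $1-\beta$, and on $\cE$ we have $G_*\in\cG_i^-$ for all $i$.
\end{lemm}

With $\sup\emptyset:=0$ and $\gamma_k:=(\alpha-\beta)k/n$, set\footnote{The suprema are over sections of Borel sets, so they are universally measurable.}
$$
\hat P_i^\pm(a,y):=\sup_{G\in\cG_i^\pm}P_G(a,y),\qquad
\cC_i(k):=\{x:\hat P_i^+(K(\hat\mu_i-x)^2,Y_i)>\gamma_k\}.
$$
Each supremum is a linear-fractional program in $G$, and $\cC_i(k)$ is an interval centered at $\hat\mu_i$.

For selection, fix a nonempty closed set $B$ of uninteresting effects, such as $\{0\}$ or a range of small fold changes. Let $X_j:=\sqrt K\,\mathrm{dist}(\hat\mu_j,B)$.

\begin{mdframed}[nobreak=true]
\textbf{Procedure 1 (Localized moderated intervals).}
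\begin{enumerate}
\item For each $i$, compute, with $\max\emptyset:=1$,
\begin{align*}
k_i&:=\max\big\{k\in[n]:\#\{j\ne i:\hat P_i^+(X_j^2,Y_j)\le\gamma_k\}\ge k\big\},\\
r_i&:=\max\big\{k\in[n]:\#\{j\ne i:\hat P_i^-(X_j^2,Y_j)\le\gamma_k\}\ge k-1\big\}.
\end{align*}
\item Let $S_0:=\{i:\cC_i(k_i)\cap B=\emptyset\}$.
\item Draw $V\sim\mathrm{Unif}(0,1)$. Let $S$ be the largest subset of $S_0$ such that $Vr_i\le|S|$ for all $i\in S$. Report $\cC_i(k_i)$ for $i\in S$.
\end{enumerate}
\end{mdframed}

The counts $k_i$ and $r_i$ are a pessimistic and an optimistic BH count, and neither uses the data of unit $i$. Selecting the informative intervals follows \citet{WY}. Step 3 is the pruning of \citet{FL}, with a common uniform variable as in \citet{JC}. In the regime of Theorem~\ref{theo:power}, it removes nothing with probability tending to one.

\begin{theo}
\label{theo:valid}
Under \eqref{eq:model}, the following hold for every $n$ and all $(\mu_i,\sigma_i)_{i\in[n]}$.
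\begin{enumerate}
\item[(i)] $\PP[\mu_i\in\cC_i(1)\text{ for all }i]\ge1-\alpha$.
\item[(ii)] $n^{-1}\sum_i\PP[\mu_i\in\cC_i(n)]\ge1-\alpha$.
\item[(iii)] Procedure 1 has $\mathrm{FCR}\le\alpha$.
\end{enumerate}
\end{theo}

A selected unit with $\mu_i\in B$ is not covered, so (iii) bounds the FDR for the nulls $\mu_i\in B$. If $0\in B$, the bound still holds when sign errors count as false discoveries.

\subsection{A closed form under rotation invariance}

For squared widths that are affine in $Y_i$, as limma's are, noncoverage has an unbiased estimate that uses only $Y_i$. For $a,b\ge0$, let
$$
h_{a,b}(y):=\frac2\pi\int_0^{\pi/2}\Big(1+\frac b{\sin^2t}\Big)^{-\nu/2}\Big(1-\frac a{y\sin^2t}\Big)_+^{\nu/2-1}dt,
$$
where $x_+^0:=\ind\{x>0\}$.

\begin{prop}
\label{prop:closed}
Suppose only that the error vectors $(Z_{ij}-\mu_i)_{j\le K}$ are independent across units, rotationally invariant and almost surely nonzero. Then
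\begin{equation}
\PP[\varepsilon_i^2>a+bY_i]=\EE[h_{a,b}(Y_i)],
\label{eq:unbiased}
\end{equation}
and the expected number of the intervals \eqref{eq:closed} that miss their means is at most $\alpha$.
\end{prop}

For normal errors with common variance $\sigma^2$, we have $\max_jY_j=(2+o_\PP(1))\sigma^2\log n$. Each interval \eqref{eq:closed} then has, to first order, the length of the Bonferroni interval with known variance. It is wasteful when the variances are widely spread. We now show that the localized intervals adapt to any spread.

\section{Asymptotic length and power}

\subsection{Matching the oracle at every level}

\begin{theo}
\label{theo:accuracy}
Let $M\ge2$ and suppose that $G_*([1/M,M])\ge1/M$.
\begin{enumerate}
\item[(i)] There is a constant $C=C(\nu,M)$ with the following property. If $\delta\in(0,1/2]$ and $n\delta^3\ge C\log\{2/(\delta\beta)\}$, then on $\cE$, for all $i$, $a\ge0$ and $y\in[1/M,M]$,
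$$
P_{G_*}(a,y)\le\hat P_i^\pm(a,y)\le(1+C\delta)P_{G_*}(a,y)+\frac{C\log\{(2+a)/(\delta\beta)\}}{n\delta^2(1+a)^{(\nu-1)/2}}.
$$
\item[(ii)] Let $n\to\infty$ with $K,M,\alpha$ fixed, $\beta\to0$ and $\log(1/\beta)=o(\sqrt{\log n})$. The distribution $G_*$ may depend on $n$. Then
\begin{equation}
\max_i\ \sup_{a\ge0,\ y\in[1/M,M]}\frac{|\hat P_i^\pm(a,y)-P_{G_*}(a,y)|}{P_{G_*}(a,y)+1/n}\overset{\PP}{\to}0.
\label{eq:relative}
\end{equation}
Hence, for each $\rho\in(0,1)$, with probability tending to one,
$$
\cC_i^{G_*}(\alpha k/n)\subseteq\cC_i(k)\subseteq\cC_i^{G_*}((1-\rho)\alpha k/n)
$$
for all $k\in[n]$ and all $i$ with $Y_i\in[1/M,M]$.
\end{enumerate}
\end{theo}

Every distribution $G$ on $(0,\infty)$ meets the condition for large $M$, and the procedure does not depend on $M$. No smoothness, support or moment assumption is needed. One may take $\beta=\alpha/(2+\log n)$.

It may be surprising that $n$ observations determine a probability of order $1/n$. Informally, a large error together with an ordinary sample variance comes from a unit whose sample variance is small by accident. For each such unit there are many others whose sample variance is as large as that squared error, and we can count those.

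\subsection{Matching the oracle's discoveries}

Take $B=\{0\}$, and let $(\mu_i,\sigma_i)$ be iid with $\sigma_i\sim G$ for an arbitrary fixed $G$. Suppose that the event $\{\mu_i\ne0\}$ is independent of $\sigma_i$ and has probability $\pi_1$, with $n\pi_1\to\infty$. The law of the nonzero means may depend on $\sigma_i$ and $n$ in any way. Let $S^{\mathrm{or}}$ be the set rejected by BH at level $\alpha$ with the oracle p-values $p_i:=P_G(X_i^2,Y_i)$.

We assume that the oracle's threshold is stable. That is, for a continuous function $\Gamma$ and some $x_\alpha>0$,
\begin{equation}
\frac{\PP[p_i\le\alpha\pi_1x]}{\pi_1}\to\Gamma(x)\quad\text{and}\quad\mathrm{sign}(\Gamma(x)-x)=\mathrm{sign}(x_\alpha-x)\quad\text{for all }x>0.
\label{eq:stable}
\end{equation}

\begin{theo}
\label{theo:power}
Choose $\beta$ as in Theorem~\ref{theo:accuracy}(ii).
\begin{enumerate}
\item[(i)] Under \eqref{eq:stable}, Procedure 1 satisfies $\PP[S=S_0]\to1$ and
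$$
\frac{|S^{\mathrm{or}}|}{n\pi_1}\overset{\PP}{\to}x_\alpha,\qquad
\frac{|S\triangle S^{\mathrm{or}}|}{n\pi_1}\overset{\PP}{\to}0,\qquad
\max_i\Big|\frac{k_i}{n\pi_1}-x_\alpha\Big|\overset{\PP}{\to}0.
$$
\item[(ii)] Let $G$ be limma's prior and let the nonzero means be $\mathrm N(0,\lambda\sigma_i^2/K)$. Suppose that $\pi_1\to0$ and $\pi_1\lambda^{(\nu+\nu_0)/2}\to c_\star\in(1/\alpha-1,\infty)$. Then \eqref{eq:stable} holds, and Procedure 1 has the limiting power of the oracle local false discovery rate procedure.
\end{enumerate}
\end{theo}

Power here is the expected fraction of nonzero means that are selected. By part (i) and Theorem~\ref{theo:accuracy}, Procedure 1 asymptotically reports the oracle's units with the oracle's FCR-adjusted intervals, for sparse or dense signals. Part (ii) is the regime of \citet{IR}. Their power is thus attained with intervals attached, by a method that is not told the form of the prior.

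\subsection{Limits of moderation}

A \emph{moderation rule} reports $\hat\mu_i\pm W_i/\sqrt K$, where each $W_i\in[0,\infty)$ is a measurable function of $Y_1,\dots,Y_n$. Its average noncoverage at $\sigma=(\sigma_1,\dots,\sigma_n)$ is
$$
\Err(\sigma):=\frac1n\sum_{i=1}^n\PP[|\varepsilon_i|>W_i].
$$

\begin{prop}
\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\Err(\sigma)\le\gamma$ for all $\sigma$, and let $\gamma'>\gamma$. Under \eqref{eq:working}, the expected fraction of the intervals that lie inside $\cC_i^G(\gamma')$ is at most $\gamma/\gamma'$.
\item[(ii)] Suppose $\PP[|\varepsilon_i|>W_i]\le\gamma$ for some $i$ and all $\sigma$. When all variances equal one, $\PP[W_i\le w]\le4\gamma w^\nu$ for all $w\ge1$.
\item[(iii)] For $\rho>0$, no estimator satisfies \eqref{eq:relative} with $n^{-1-\rho}$ in place of $1/n$ along all sequences $G_*$ allowed there.
\end{enumerate}
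\end{prop}

By (i), a valid rule cannot beat the oracle's level by a fixed factor for nearly all units. By (ii), individually valid Bonferroni intervals need widths of order $n^{1/\nu}$, even if one correctly guesses that the variances are equal. The gains above therefore rely on bounding the sum of the error probabilities, as compound p-values do \citep{BS}. By (iii), the exponent in the range of levels of Theorem~\ref{theo:accuracy} is sharp.

\section{A Stein effect for Student's intervals}

We now fix $n$ and $\gamma\in(0,1)$, and measure length by
$$
\Len(\sigma):=\frac1n\sum_{i=1}^n\frac{\EE[W_i]}{\sigma_i}.
$$
Student's rule $W_i=\sqrt{c_\gamma Y_i}$ has $\Err=\gamma$ and $\Len=\Lambda:=\sqrt{c_\gamma}\,\EE\sqrt{\chi^2_\nu}$. By the identity of \citet{pratt}, $2\EE[W_i]/\sigma_i$ is the type II error of the corresponding test of $\mu_i=0$, integrated over the standardized effect $\sqrt K\mu_i/\sigma_i$. The next result therefore also concerns t-tests.

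For $u\in\RR^n$, let $\bar u$ be the mean of its coordinates, and let $e_i$ be the $i$-th basis vector. With constants $A,\kappa>0$, define
$$
g_i(u):=-\frac{u_i-\bar u}{A+\sum_j(u_j-\bar u)^2},\qquad
\tau:=\log(1+c_\gamma),\qquad
\omega:=\EE\log\chi^2_{\nu+1}-\EE\log\chi^2_\nu-\frac\tau2,
$$
and, with $U:=(\log Y_1,\dots,\log Y_n)$,
\begin{equation}
W_i:=\sqrt{c_\gamma Y_i}\,\{1+\kappa g_i(U-\omega e_i)\}.
\label{eq:js}
\end{equation}

\begin{theo}
\label{theo:stein}
Assume \eqref{eq:model}.
\begin{enumerate}
\item[(i)] If $n\le3$, any moderation rule with $\Err(\sigma)\le\gamma$ and $\Len(\sigma)\le\Lambda$ for all $\sigma$ equals Student's rule almost everywhere.
\item[(ii)] If $n\ge4$, then for large $A$ and small $\kappa$, depending only on $(n,\nu,\gamma)$, the rule \eqref{eq:js} has $\Err(\sigma)<\gamma$ and $\Len(\sigma)<\Lambda$ for all $\sigma$.
\end{enumerate}
\end{theo}

With $\gamma=\alpha/n$, part (ii) shortens the Bonferroni t-intervals on average and keeps their simultaneous coverage guarantee.

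The perturbation in \eqref{eq:js} is that of \citet{stein}, applied to log variances, which \citet{cui} also shrink. The proof of (i) uses the method of \citet{blyth}. For a single loss in a location problem, the critical dimension is three \citep{brown}. Here two risks must improve separately. Rescaling all widths only trades one against the other, so the common scale of the variances is of no use, and the remaining $n-1$ dimensions must number at least three.

\section{Other settings}

Under normal errors, we use only that each unit supplies a normal estimate and an independent scaled $\chi^2_\nu$ estimate of its variance, with $\nu\ge2$. These results therefore apply to a two-sample difference with a common variance within each unit, and to a contrast in a linear model with a shared design. One takes $\nu$ to be the residual degrees of freedom and replaces $\sqrt K$ by the corresponding design constant.

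\section{Discussion}

Under normal errors, the working model behind moderated t-statistics is not needed for the validity of simultaneous or selective intervals. Nor is a parametric prior needed to match the oracle. For the FDR, Theorem~\ref{theo:valid} holds at level $\alpha$, without the factor $1.93$ that \citet{BS} obtain for BH with general compound p-values.

There are limitations. Theorem~\ref{theo:valid} assumes normal errors and Proposition~\ref{prop:closed} assumes rotation invariance, whereas the tests of \citet{IR} also work under sign flips. We assume independent units, as they do. The constants in $\cG_i^\pm$ were chosen for a short proof, and we have not evaluated Procedure 1 numerically. Its intervals can be unbounded for small $n$ or extreme $Y_i$. Finally, the rule \eqref{eq:js} is distinct from Procedure 1, and the improvement that we prove for it is small.

\appendix

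\section{Proofs}

Applying \eqref{eq:craig} and the chi-square Laplace transform gives a formula that we use twice:
\begin{equation}
\eta_m(b)=\frac2\pi\int_0^{\pi/2}\Big(1+\frac b{\sin^2t}\Big)^{-m/2}dt.
\label{eq:eta}
\end{equation}

\subsection{Proof of Lemma~\ref{lemm:band}}

\begin{proof}
Any two of $N(I)$, $N_{-i}(I)$ and $N_{-j}(I)$ differ by at most one, and hence so do their square roots. This gives $\cG_i^-\subseteq\cG_j^+$, and $G_*\in\cG_i^-$ on $\cE$.

The count $N(I)$ is a sum of independent Bernoulli variables with total mean $m=nF_{G_*}(I)$. Chernoff's bound for its upper tail at $u\ge m$, or its lower tail at $u\le m$, is $\exp\{-u\log(u/m)+u-m\}$. From $\log x\le x-1$ at $x=\sqrt{m/u}$, we get $u\log(u/m)-u+m\ge(\sqrt u-\sqrt m)^2$. Therefore
$$
\PP[\cE^c]\le\sum_I2e^{-L(I)}=\frac\beta8\sum_{j\in\mathbb Z}\frac1{1+j^2}\sum_{l\ge0}\frac1{1+l^2}\le\frac{3.2\cdot2.1}{8}\,\beta\le\beta.
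$$
\end{proof}

\subsection{Proof of Theorem~\ref{theo:valid}}

\begin{proof}
Let $T_i:=P_{G_*}(\varepsilon_i^2,Y_i)$ and $M_i(u):=\PP[T_i\le u]$. A uniformly chosen unit has $\sigma_i\sim G_*$, so its pivot is uniform. Thus, as in \citet{IS},
\begin{equation}
\sum_{i=1}^nM_i(u)=nu,\qquad u\in[0,1].
\label{eq:compound}
\end{equation}
On $\cE$ we have $\hat P_i^+\ge P_{G_*}$, so $\mu_i\notin\cC_i(k)$ implies $T_i\le\gamma_k$. The error in (i) is then at most $\beta+n\gamma_1=\alpha$, and the error in (ii) is at most $\beta+\gamma_n=\alpha$.

For (iii), we first show that $k_j\le r_i$ for all $i,j$. This is clear if $k_j=1$. Otherwise, at least $k_j$ units $l$ satisfy $\hat P_j^+(X_l^2,Y_l)\le\gamma_{k_j}$. At least $k_j-1$ of them differ from $i$, and $\hat P_i^-\le\hat P_j^+$ by Lemma~\ref{lemm:band}. Hence $r_i\ge k_j$. With $R:=\max_jk_j$, we thus have $k_i\le R\le r_i$ for all $i$.

Next, fix the data and consider Step 3. The permitted subsets are closed under unions, so $S=S(V)$ is well defined, and it decreases as $V$ increases. Let $v_i:=\sup\{v\in(0,1):i\in S(v)\}$. For $v<v'<v_i$ we have $|S(v)|\ge|S(v')|\ge v'r_i$, and so $|S(v)|\ge v_ir_i$. It follows that
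$$
\int_0^1\frac{\ind\{i\in S(v)\}}{1\vee|S(v)|}\,dv\le\frac1{r_i}.
$$

The false coverage proportion is at most one on $\cE^c$, and $(k_i,r_i)$ is independent of $T_i$. Therefore
\begin{align*}
\mathrm{FCR}&\le\beta+\sum_i\EE\Big[\frac{\ind\{T_i\le\gamma_{k_i}\}}{r_i}\Big]
=\beta+\sum_i\EE\Big[\frac{M_i(\gamma_{k_i})}{r_i}\Big]\\
&\le\beta+\EE\Big[\frac{\sum_iM_i(\gamma_R)}R\Big]=\alpha,
\end{align*}
where the last step is \eqref{eq:compound}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:closed}}

\begin{proof}
First suppose that the errors are normal with variance $\sigma^2$. As in \eqref{eq:eta},
$$
\PP[\varepsilon_i^2>a+bY_i]=\frac2\pi\int_0^{\pi/2}\Big(1+\frac b{\sin^2t}\Big)^{-\nu/2}\exp\Big(-\frac a{2\sigma^2\sin^2t}\Big)dt.
$$
Shifting the variable in the gamma integral gives $\EE[(1-u/Y_i)_+^{\nu/2-1}]=e^{-u/(2\sigma^2)}$ for $u\ge0$. This proves \eqref{eq:unbiased} in the normal case.

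Under any rotationally invariant law, given $\varepsilon_i^2+Y_i=r$, the ratio $Y_i/r$ is $\mathrm{Beta}(\nu/2,1/2)$. Let $f(r)$ be the conditional mean of $\ind\{\varepsilon_i^2>a+bY_i\}-h_{a,b}(Y_i)$. This function does not depend on the law. It is bounded and continuous, because the Beta law has a density and $h_{a,b}$ is bounded and monotone. The normal case says that $\int f(r)r^{K/2-1}e^{-r/(2\sigma^2)}dr=0$ for all $\sigma$. Uniqueness of Laplace transforms gives $f\equiv0$, which proves \eqref{eq:unbiased} in general.

Since $\nu\ge2$, equation \eqref{eq:eta} gives $h_{a,b}(y)\le\eta_\nu(b)\ind\{y>a\}$. The $i$-th interval in \eqref{eq:closed} misses exactly when $\varepsilon_i^2>a_i+c_\alpha Y_i$, where $a_i:=\max_{j\ne i}Y_j$. Conditioning on the other units, this has probability at most $\alpha\PP[Y_i>a_i]$. The events $\{Y_i>a_i\}$ are disjoint, so these bounds sum to at most $\alpha$.
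\end{proof}

\subsection{Proof of Theorem~\ref{theo:accuracy}}

\begin{proof}
Constants $c,C>0$ depend only on $(\nu,M)$, and we write $\ell_*:=\ell_{G_*}$. We work on $\cE$, where $P_{G_*}\le\hat P_i^-\le\hat P_i^+$. It remains to bound $P_G(a,y)$ for $G\in\cG_i^+$, and we may assume $a>0$.

\emph{Regularity of $\ell_*$.} The integrands defining $\ell_*(r)$ and $\ell_*'(r)$ are bounded over $\sigma>0$ and $r\ge1/(2M)$. Together with the condition on $G_*$, this gives $c\le\ell_*\le C$ and $|\ell_*'|\le C$ on $[1/(2M),2M]$. Since $\log\ell_*$ is convex and decreasing,
\begin{equation}
\ell_*(r)\le e^{Cs}\ell_*(r+s)\qquad\text{for all }r\ge1/(2M),\ s\ge0.
\label{eq:lipschitz}
\end{equation}

\emph{A pointwise comparison.} Let $(G_1,G_2)$ be $(G,G_*)$ or $(G_*,G)$. For dyadic $I$, the numbers $\sqrt{nF_{G_1}(I)}$ and $\sqrt{nF_{G_2}(I)}$ differ by at most $2\sqrt{L(I)}+3\le5\sqrt{L(I)}$. Hence
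\begin{equation}
F_{G_1}(I)\le(1+\delta)F_{G_2}(I)+50L(I)/(n\delta).
\label{eq:cell}
\end{equation}
Given $0<\Delta\le r/2$, choose a dyadic $I\subseteq[r-\Delta,r]$ of length at least $\Delta/4$. Then $L(I)\le C\log\{(2+r)(2+1/\Delta)/\beta\}$ and $\int_Iu^{\nu/2-1}du\ge c\Delta r^{\nu/2-1}$. Divide \eqref{eq:cell} by this integral. Since $\ell_{G_1}$ and $\ell_{G_2}$ are decreasing, we obtain
\begin{equation}
\ell_{G_1}(r)\le(1+\delta)\ell_{G_2}(r-\Delta)+\frac{C\log\{(2+r)(2+1/\Delta)/\beta\}}{n\delta\Delta\,r^{\nu/2-1}}.
\label{eq:pointwise}
\end{equation}

\emph{The numerator in Lemma~\ref{lemm:formula}.} Apply \eqref{eq:pointwise} to $(G,G_*)$ with $r=y+a+v$ and $\Delta=\delta(y+v)$, and integrate against $q_a(v)$. By \eqref{eq:lipschitz},
$$
\ell_*(r-\Delta)\le(1+C\delta)\,\ell_*(y+a+(1-\delta)v).
$$
Since $q_a(v)\le q_a((1-\delta)v)$, a change of variable shows that the first term of \eqref{eq:pointwise} contributes at most $(1+C\delta)\ell_*(y)P_{G_*}(a,y)$. The second contributes at most
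$$
\frac{C\log\{(2+a)/(\delta\beta)\}}{n\delta^2(1+a)^{\nu/2-1}}\int_0^\infty\frac{1+\log(1+v)}{1+v}\,q_a(v)\,dv.
$$
The last integral is at most one, because $q_a$ is a probability density. It is also at most $C/\sqrt a$, because $q_a(v)\le(av)^{-1/2}$. So it is at most $C(1+a)^{-1/2}$.

\emph{The denominator.} Apply \eqref{eq:pointwise} to $(G_*,G)$ with $r=(1+\delta)y$ and $\Delta=\delta y$:
$$
\ell_*((1+\delta)y)\le(1+\delta)\ell_G(y)+C\log\{2/(\delta\beta)\}/(n\delta^2).
$$
By the assumption on $n\delta^3$, with a large enough constant, the last term is at most $\delta\ell_*((1+\delta)y)$. Then \eqref{eq:lipschitz} gives $\ell_G(y)\ge\ell_*(y)/(1+C\delta)\ge c$. Dividing the numerator by this bound proves (i).

\emph{Part (ii).} Fix $\delta$. The assumption in (i) holds for large $n$, and $\PP[\cE]\to1$. Let $a_n:=(\log n)/(2M^2)$. For $a\ge a_n$, the additive term in (i) is $o(1/n)$ uniformly, because $\nu\ge2$ and $\log(1/\beta)=o(\sqrt{\log n})$. For $a\le a_n$, it is $O(\sqrt{\log n}/n)$, whereas
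$$
P_{G_*}(a,y)\ge c\,\bar\Phi(M\sqrt{a_n})\ge cn^{-1/2}.
$$
Here we used that the posterior mass of $[1/M,M]$ is at least $c$. On $\cE$, the left side of \eqref{eq:relative} is thus at most $C\delta+o(1)$, and $\delta$ was arbitrary.

The first inclusion follows from $\hat P_i^+\ge P_{G_*}$ and $\gamma_k\le\alpha k/n$. For the second, suppose $P_{G_*}(a,y)\le(1-\rho)\alpha k/n$. By \eqref{eq:relative}, $\hat P_i^+(a,y)\le\{(1-\rho)\alpha+o_\PP(1)\}k/n$ uniformly in $i,k,a,y$. This is at most $\gamma_k$ with probability tending to one.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:power}}

\begin{proof}[Proof of (i)]
Write $n_1:=n\pi_1$ and $J(x):=\{j:p_j\le\alpha\pi_1x\}$. Let $\Gamma_n(x):=\EE|J(x)|/n_1$, so that $\Gamma_n\to\Gamma$. Fix $0<x_1<x_\alpha<x_2$. The statements below about random quantities hold with probability tending to one.

\emph{Upper bounds.} Null p-values are uniform, so $\Gamma_n(x)\le\alpha x+1$. The $\Gamma_n$ are monotone, so they converge locally uniformly on $(0,\infty)$. Hence there is $c>0$ such that, for large $n$, $\Gamma_n(x)\le(1-c)x$ for all $x\ge x_2$. Chernoff's bound gives $\PP[|J(k/n_1)|\ge k-1]\le e^{-c'k}$ for $k\ge x_2n_1$ and some $c'>0$. The sum of these bounds tends to zero. On $\cE$ we have $\hat P_i^-\ge P_G$, and so $k_i\le r_i<x_2n_1$ for all $i$. Likewise $|S^{\mathrm{or}}|<x_2n_1$. Thus $S_0$ and $S^{\mathrm{or}}$ lie in $J(x_2)$, and $|J(x_2)|\le x_2n_1$ by Chebyshev's inequality.

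\emph{Lower bounds.} Choose $x_0<x_1$ with $\Gamma(x_0)>x_1$, and let $J_M:=\{j\in J(x_0):Y_j\in[1/M,M]\}$. Null p-values are uniform given $Y_j$, and $\{\mu_j\ne0\}$ is independent of $Y_j$. Therefore
$$
\EE|J(x_0)\setminus J_M|\le(\alpha x_0+1)\,n_1\,\PP[Y_1\notin[1/M,M]].
$$
For a large fixed $M$, Chebyshev's inequality now gives $|J_M|\ge x_1n_1+2$. By \eqref{eq:relative} and $1/n=o(\pi_1)$, we have $\hat P_i^+(X_j^2,Y_j)\le(\alpha-\beta)\pi_1x_1$ for all $i$ and all $j\in J_M$. It follows that $k_i\ge\lceil x_1n_1\rceil$ for all $i$, and that $J_M\subseteq S_0$. In the same way, $J_M\subseteq S^{\mathrm{or}}$.

So $|S_0\triangle S^{\mathrm{or}}|\le(x_2-x_1)n_1$, and $S=S_0$ whenever $V\le x_1/x_2$. Let $x_1$ and $x_2$ tend to $x_\alpha$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $m:=\nu+\nu_0$. By \eqref{eq:eta}, $b^{m/2}\eta_m(b)$ increases strictly from zero to a finite limit $C_m$. The statistic $X_i^2/(\nu_0s_0^2+Y_i)$ is distributed as $\chi^2_1/\chi^2_m$ under the null, and as $1+\lambda$ times this under the alternative. Hence
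$$
\PP[p_i\le\alpha\pi_1x\mid\mu_i\ne0]=\eta_m\Big(\frac{\eta_m^{-1}(\alpha\pi_1x)}{1+\lambda}\Big)\to\eta_m(b_x),\qquad b_x:=\Big(\frac{C_m}{\alpha xc_\star}\Big)^{2/m}.
$$
Thus $\Gamma(x)=\alpha x+\eta_m(b_x)$. The ratio $\Gamma(x)/x=\alpha+\alpha c_\star b_x^{m/2}\eta_m(b_x)/C_m$ decreases strictly from $\alpha(1+c_\star)>1$ to $\alpha$. So \eqref{eq:stable} holds, and by (i) the power tends to $\eta_m(b_{x_\alpha})$.

\citet[Section 5]{IR} show that the local false discovery rate oracle has limiting power $2\Psi_1(s_\alpha)$. Here $\Psi_1(s)=\bar F_{t,m}(\{L_m/(sc_\star)\}^{1/m})$, where $\bar F_{t,m}$ is the $t_m$ survival function and $L_m=\lim_{z\to\infty}z^m\bar F_{t,m}(z)$, and $s_\alpha$ is the unique solution of $s/(s+\Psi_1(s))=\alpha$. Since $2\bar F_{t,m}(z)=\eta_m(z^2/m)$, we have $2\Psi_1(\alpha x/2)=\eta_m(b_x)$. Hence $s_\alpha=\alpha x_\alpha/2$, and the two limits agree.
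\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}

\begin{proof}
(i) Under \eqref{eq:working}, $n^{-1}\sum_i\EE[P_G(W_i^2,Y_i)]=\EE[\Err(\sigma)]\le\gamma$. An interval inside $\cC_i^G(\gamma')$ has $P_G(W_i^2,Y_i)>\gamma'$. Apply Markov's inequality.

(ii) Change $\sigma_i$ from $1$ to $w$. The density of $(Y_1,\dots,Y_n)$ is multiplied by at least $w^{-\nu}$ everywhere. Hence $\gamma\ge2\bar\Phi(1)w^{-\nu}\PP[W_i\le w]$, with the probability computed under unit variances. Finally, $2\bar\Phi(1)>1/4$.

(iii) Set all means to zero. In \eqref{eq:working}, let $G_0$ be the point mass at $1$, and let $G_1$ move mass $1/n$ to $\log n$. At $a=\log^2n$, we have $P_{G_0}(a,1)\le e^{-a/2}$ and $P_{G_1}(a,1)\ge c/(n\log^\nu n)$. An estimator that is accurate under $G_0$ is at most $n^{-1-\rho}$ at $(a,1)$ with probability tending to one. Under $G_1$, the same event has probability at least $(1-1/n)^n-o(1)$, and on it the relative error tends to one.
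\end{proof}

\subsection{Proof of Theorem~\ref{theo:stein}}

Here constants $C$ depend only on $(n,\nu,\gamma)$. We first express both risks through the same functions. Write a moderation rule as $W_i=\sqrt{c_\gamma Y_i}\{1+d_i(U)\}$ with $d_i\ge-1$. Let $\theta_j:=\log\sigma_j^2$, so that $U=\theta+\xi$ with iid $\xi_j\sim\log\chi^2_\nu$. Let $\xi^{(i)}$ be $\xi$ with its $i$-th coordinate replaced by an independent $\log\chi^2_{\nu+1}$ variable, and put
$$
D_i(\theta):=\EE[d_i(\theta+\xi^{(i)})].
$$
Weighting the $\chi^2_\nu$ density by $\sqrt x$ gives the $\chi^2_{\nu+1}$ density, up to normalization. Hence
\begin{equation}
n(\Len-\Lambda)=\Lambda\sum_iD_i(\theta).
\label{eq:len}
\end{equation}

Given $U$, the $i$-th interval misses with probability $2\bar\Phi(\sqrt z(1+d))$, where $z=c_\gamma e^{\xi_i}$ and $d=d_i(U)$. With $\varphi$ the normal density,
\begin{gather*}
2\bar\Phi(\sqrt z(1+d))=2\bar\Phi(\sqrt z)+2\sqrt z\varphi(\sqrt z)\{b(z,d)-d\},\\
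b(z,d):=\int_0^d\big(1-e^{-z(v+v^2/2)}\big)\,dv\ge0.
\end{gather*}
Weighting by $2\sqrt z\varphi(\sqrt z)$ turns the law of $e^{\xi_i}$ into that of $\chi^2_{\nu+1}/(1+c_\gamma)$. It thus turns $\xi$ into $\xi^{(i)}-\tau e_i$. Let $\tilde\EE_i$ denote expectation under this weighted law, and let $w_0>0$ be the mean weight. If the $D_i$ are finite, then
\begin{equation}
n(\Err-\gamma)=w_0\Big\{H(\theta)-\sum_iD_i(\theta-\tau e_i)\Big\},\qquad H(\theta):=\sum_i\tilde\EE_i[b(z,d_i)].
\label{eq:err}
\end{equation}

\begin{proof}[Proof of (i)]
By \eqref{eq:len}, $\sum_iD_i\le0$ everywhere. Since $D_i\ge-1$, this gives $|D_i|\le n$. Put $f_i(\theta):=D_i(\theta-\tau e_i)=\tilde\EE_i[d_i]$. By \eqref{eq:err}, $H\le\sum_if_i\le n^2$.

Let $v_i:=e_i-\ind/n$, where $\ind$ is the vector of ones. Then $\sum_if_i(\theta+\tau v_i)=\sum_iD_i(\theta-\tau\ind/n)\le0$, and therefore
\begin{equation}
H(\theta)\le\sum_i\{f_i(\theta)-f_i(\theta+\tau v_i)\}.
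\label{eq:divergence}
\end{equation}
All the shifts $v_i$ lie in the $(n-1)$-dimensional space orthogonal to $\ind$.

Next we show that $|f_i|\le C\sqrt H$. For $d\ge0$, we have $b(z,d)\ge(d/2)(1-e^{-zd/2})\ge\min(d,zd^2)/8$. For $-1\le d<0$, we have $b(z,d)\ge zd^2/4$. In both cases $|d|\le8b+\sqrt{8b/z}$. Also $\tilde\EE_i[1/z]<\infty$, because $\nu+1>2$. Cauchy--Schwarz gives $|f_i|\le8H+C\sqrt H\le C\sqrt H$, as $H$ is bounded.

For $R\ge3$, let $\psi_R(r):=\min\{1,(1-\log r/\log R)_+\}$, and define
$$
\psi(\theta):=\ind\{|\bar\theta|\le1\}\,\psi_R(\|\theta-\bar\theta\ind\|),\qquad\Delta_i(\theta):=\psi(\theta)-\psi(\theta-\tau v_i).
$$
Multiply \eqref{eq:divergence} by $\psi^2$, integrate over $\RR^n$ and shift variables:
$$
\int H\psi^2\le\sum_i\int f_i\,(2\psi\Delta_i-\Delta_i^2)\le C\Big(\int H\psi^2\Big)^{1/2}\Big(\sum_i\int\Delta_i^2\Big)^{1/2}+C\sum_i\int\Delta_i^2.
$$
Hence $\int H\psi^2\le C\sum_i\int\Delta_i^2$. For $n=1$ the right side is zero. For $n\in\{2,3\}$, the shifts preserve $\bar\theta$, and so
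$$
\sum_i\int\Delta_i^2\le C\int_1^R\psi_R'(r)^2r^{n-2}\,dr\le\frac C{\log R}.
$$
Letting $R\to\infty$ shows that $H(\theta)=0$ for some $\theta$. Now $b(z,d)>0$ for $d\ne0$, and $U$ has a positive density under each weighted law. So every $d_i$ vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $A\ge1$ and $\kappa\le1$, and let $Q(u):=A+\|u-\bar u\ind\|^2$. Direct calculation gives $\sum_ig_i=0$, $\nabla g_i\cdot\ind=0$, $g_i^2\le1/Q$, $|g_i|\le1/2$ and $\|\nabla^2g_i\|\le CQ^{-3/2}$. Since $n\ge4$,
$$
\sum_i\partial_ig_i=-\frac{n-1}Q+\frac{2(Q-A)}{Q^2}\le-\frac1Q.
$$
We also have $Q(\theta)\le2Q(\theta+\zeta)(1+\|\zeta\|^2)$ for all $\zeta\in\RR^n$.

For $s\in\{0,1\}$, we can write $D_i(\theta-s\tau e_i)=\kappa\EE[g_i(\theta+\zeta)]$ with $\zeta=\xi^{(i)}-(\omega+s\tau)e_i$. This vector has moments of all orders. By the choice of $\omega$, its mean is $(1/2-s)\tau e_i$ plus a multiple of $\ind$. Taylor's theorem gives
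$$
\big|D_i(\theta-s\tau e_i)-\kappa\{g_i(\theta)+(1/2-s)\tau\,\partial_ig_i(\theta)\}\big|\le\frac{C\kappa}{Q(\theta)^{3/2}}\le\frac{C\kappa}{\sqrt A\,Q(\theta)}.
$$
Sum over $i$ and take $A$ large. Then, for all $\theta$,
$$
\sum_iD_i(\theta)\le-\frac{\kappa\tau}{4Q(\theta)},\qquad\sum_iD_i(\theta-\tau e_i)\ge\frac{\kappa\tau}{4Q(\theta)}.
$$
The first inequality and \eqref{eq:len} give $\Len<\Lambda$.

The second derivative of $d\mapsto2\bar\Phi(\sqrt z(1+d))$ is bounded uniformly over $z>0$ and $|d|\le1/2$. Thus $2\sqrt z\varphi(\sqrt z)b(z,d)\le Cd^2$, and
$$
H(\theta)\le C\sum_i\EE[d_i(U)^2]\le\frac{C\kappa^2}{Q(\theta)}.
$$
For small $\kappa$, equation \eqref{eq:err} now gives $\Err<\gamma$ for all $\theta$.
\end{proof}

\end{document}
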